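\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\H{{\cal H}}
\def\A{{\cal A}}
\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\Av{\mathop{\rm Av}}
\def\Ad{\mathop{\rm Ad}}
\def\ad{\mathop{\rm ad}}
\def\<{\langle}
\def\>{\rangle}
\def\l{\lambda}
\def\w{\omega}
\def\eps{\varepsilon}

\title{Universal Probability Measures for the\\ Quantization of Constraint Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In Klauder's coherent-state path integral, quantum constraints are imposed by the measure on the Lagrange multipliers. For a noncompact gauge group the known measures enforce the constraints only approximately, and the one that is independent of the constraints can give zero identically. We construct a single sequence of probability measures on multiplier histories that depends only on the number of constraints and the time interval. For every closed first-class algebra, the rescaled path integral converges to the group-averaged propagator whenever the group average converges absolutely. The gauge group may be any connected Lie group, amenable or not, unimodular or not. Neither the structure constants nor a Jacobian is supplied. For arbitrary self-adjoint constraints the same measures yield the projection onto their joint kernel. An ${\rm SL}(2,\R)$ model is treated as an example.
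\end{abstract}

\section{Introduction}

A system with constraints $\phi_a$, $1\le a\le A$, has the classical action
\begin{equation}
I=\int_0^T[\,p_j\dot q^j-H(p,q)-\l^a\phi_a(p,q)\,]\,dt .
\end{equation}
For a prescribed history $\l(t)$ of the multipliers, its coherent-state path integral represents the matrix elements $\<p'',q''|{\cal U}_\l|p',q'\>$ of
\begin{equation}
{\cal U}_\l={\sf T}\exp\Big\{-i\int_0^T[\H+\l^a(t)\Phi_a]\,dt\Big\}.
\end{equation}
Our subject is the remaining integration over $\l$.

We take closed first-class constraints in their integrated form. A {\it closed system} consists of the following data.
\begin{itemize}
\item A connected Lie group $G$ whose Lie algebra $\g$ is spanned by $X_1,\dots,X_A$. These need not be independent.
\item A strongly continuous unitary representation $U$ with $U(\exp sX_a)=e^{-is\Phi_a}$.
\item A self-adjoint $\H$ with $e^{is\H}U(g)e^{-is\H}=U(\sigma_sg)$, where $\sigma_s$ is a continuous one-parameter group of automorphisms of $G$.
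\end{itemize}
The last condition integrates $[\Phi_a,\H]=ih_a{}^b\Phi_b$. For a step function $\l$ the interaction picture gives
\begin{equation}\label{end}
{\cal U}_\l=e^{-iT\H}U(g_\l),\qquad g_\l=g(T),\qquad \dot g\,g^{-1}=\l^a(t)\,\sigma_t(X_a),\quad g(0)=1 .
\end{equation}

\subsubsection*{Group averaging}
Let $\Delta(g)=\det\Ad g$, let $d_Lg$ be a left Haar measure, and put $d_0g=\Delta(g)^{1/2}d_Lg$. The physical propagator of group averaging \cite{ga,gm} is
\begin{equation}\label{GA}
{\cal K}(\chi,\psi)=\int_G\<\chi|e^{-iT\H}U(g)|\psi\>\,d_0g .
\end{equation}
Giulini and Marolf \cite{gm} showed that, under suitable convergence hypotheses, the $T=0$ form is the only possible physical inner product up to scale, provided it is nonzero. Formal path integrals for it use a flat measure on the multipliers, with gauge fixing and a determinant \cite{fad,mar,ht}. The definition (\ref{GA}) itself requires the Haar measure, and hence the structure constants.

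\subsubsection*{Projection operator path integrals}
Klauder \cite{k1} proposed to average over $\l$ with a normalized, possibly complex, measure. For compact $G$ he obtained (\ref{GA}) exactly, using the Haar measure of the group at hand. For noncompact $G$ he projected onto $\sum\Phi_a^2\le\delta^2$. That leaves a gauge dependence of relative order $\delta$, to be removed by rescaling and letting $\delta\to0$ (Eqs.~(66), (70) and (73) of \cite{k1}).

He later found a procedure that does not depend on the constraints \cite{k2}. It combines white-noise multipliers, an analytic continuation in their variance and a conditionally convergent integral, and it produces $\E(\sum\Phi_a^2\le\delta^2)$. For Abelian constraints, spectral methods based on $\sum\Phi_a^2$ have been related to group averaging \cite{ht}. For nonamenable groups, however, zero can lie outside the spectrum of $\sum\Phi_a^2$, as Dittrich and Thiemann found in ${\rm SL}(2,\R)$ models \cite{dt}. The projection then vanishes for all small $\delta$.

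Random walks meet the same obstacle. Symmetric walks on discrete amenable groups become locally uniform \cite{avez}, but on noncompact semisimple groups a spherical function survives in the limit \cite{boug}.

\subsubsection*{Statement of the result}
\noindent{\bf Theorem.} {\it For each $A$ and $T>0$ there are probability measures $C_1,C_2,\dots$ on step functions $\l:[0,T]\to\R^A$ with the following properties.

{\rm(a)} For every closed system there are constants $Z_n>0$, depending only on $G$, the $X_a$ and the normalization of $d_Lg$, such that
\begin{equation}\label{main}
\lim_{n\to\infty}Z_n^{-1}\int\<\chi|{\cal U}_\l|\psi\>\,dC_n(\l)={\cal K}(\chi,\psi)
\end{equation}
for all $\chi,\psi$ for which {\rm(\ref{GA})} converges absolutely.

{\rm(b)} Let the $\Phi_a$ be arbitrary self-adjoint operators, let $\E$ project onto their joint kernel, and let $\H$ be bounded. Then
$\int\<\chi|{\cal U}_\l|\psi\>\,dC_n(\l)\to\<\chi|e^{-iT\H}\E|\psi\>$ for all $\chi,\psi$.}

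\medskip
The measures are chosen before the system. The constants $Z_n$ take the place of the power of $\delta$ in \cite{k1}, and they cancel from ratios of amplitudes. We know of no earlier constraint-independent measure, positive or not, that has been shown to give (\ref{main}) for nonamenable groups.

The idea of steering a continuum of systems with one control, through iterated brackets and polynomial approximation, comes from ensemble control \cite{ens}. Here the ensemble consists of all Lie algebras with $A$ spanning elements. They have common quotients and degenerate into one another, so we shall need random controls and a separate treatment of the radical.

\subsubsection*{Outline of the paper}
Section 2 sets up the space of constraint algebras. Section 3 uses projection operators in the adjoint representation to build histories that act in a prescribed way in all of them at once. Section 4 gives a criterion for convergence to $d_0g$. Part (a) is proved in Sec.~5 and part (b) in Sec.~6. An example follows in Sec.~7.

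\section{Histories and Constraint Algebras}

A {\it word} is a finite string of letters $(a_1,t_1)\cdots(a_m,t_m)$ with $t_i\in\R$. Its length is $\sum|t_i|$, and its value in $G$ is $\exp(t_1X_{a_1})\cdots\exp(t_mX_{a_m})$. We {\it lay out} a word in a time interval by dividing the interval into $m$ equal steps and reading from right to left. In the step belonging to $(a_i,t_i)$ only $\l^{a_i}$ is nonzero, and its integral is $t_i$.

A word is {\it balanced} if, for each $a$, the $t_i$ with $a_i=a$ add up to zero. Its value then has $\Delta=1$. A Lie polynomial in the $X_a$ is {\it balanced} if it has no linear term. We write $\Av$ for expectation, and call a random object {\it finite} if it takes finitely many values.

A Lie algebra with a spanning $A$-tuple is called {\it marked}. Identify it with the orthogonal complement of the kernel of $t\mapsto t^aX_a$ in $\R^A$. The isomorphism classes of marked algebras then become the points $\w$ of a real algebraic set $\Omega$, whose coordinates are an orthogonal projection and the structure constants. We write $\g_\w$ and $X_a(\w)$ when needed.

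The Euclidean norm gives $|X_a|\le1$ and a left-invariant metric $d$ on $G$. Put $|g|=d(1,g)$. We mark quotients by the images of the $X_a$, so quotient maps do not increase distances. We have
\begin{equation}\label{met}
\|\Ad g\|\le e^{c|g|},\qquad d(xy,x'y')\le\|\Ad y^{-1}\|\,d(x,x')+d(y,y'),
\end{equation}
with $c$ bounded on compact subsets of $\Omega$. The Lie product formulas for sums and commutators, applied inductively, give the following fact.
\begin{quote}
(P) For a balanced Lie polynomial $Y$ there are balanced words whose values converge to $\exp Y(\w)$, uniformly for $\w$ in a compact set and for all $G$ with algebra $\g_\w$.
\end{quote}
The uniformity holds because the errors involve only (\ref{met}) and the Campbell--Hausdorff series near the origin.

Let $\mathfrak r$ be the radical of $\g$, and put $\n=[\g,\mathfrak r]$. This is the smallest ideal with reductive quotient, and it acts nilpotently in every finite-dimensional representation \cite{lie}. Hence $\Delta(g)=\det(\Ad g|_\n)$, and $\Delta=1$ on $\exp\n$.

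We shall twice use the following form of the minimax principle.

\medskip\noindent{\bf Lemma 1.} {\it Let ${\cal F}$ be a family of continuous real functions on a compact metric space, such that each convex combination of members dominates a member. Suppose that for every probability measure $m$ some member has $m$-integral below $\eps$. Then some member is below $\eps$ everywhere.}

\medskip\noindent{\it Proof.} Otherwise the convex set of functions that dominate a member is disjoint from the open convex set $\{f<\eps\}$. A separating functional is, after normalization, a probability measure giving every member an integral of at least $\eps$. $\square$

\section{Projection Operators in the Adjoint Representation}

Let $\A_\w$ be the complex algebra of operators on $\g_\w^\C$ generated by $1$ and the $\ad X_a(\w)$. Its Jacobson radical $J_\w$ consists of the elements that vanish on all simple modules. The direct sum of the distinct simple modules has dimension at most $A$. The finite set $W$ of monomials in the $\ad X_a$ of degree at most $A^2$, including $1$, spans $\A_\w$ for every $\w$.

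For $x\in\A_\w$ and $B\subset\C$, let $e_B(x)$ be the spectral idempotent for the eigenvalues in $B$. For a finite Borel measure $m$ on $\Omega$, let $\A(m)$ be the algebra of operator fields that are limits in $m$-measure of complex polynomials in the $\ad X_a$. It is closed under limits in measure.

\medskip\noindent{\bf Lemma 2.} {\it If $x\in\A(m)$ and $B$ is a Borel set, then $e_B(x)$ and the nilpotent part of $x$ belong to $\A(m)$.}

\medskip\noindent{\it Proof.} Let $\tau$ assign to a subset of $\C$ the $m$-integral of the number of eigenvalues of $x$ in it. Choose compact sets $B_1\subset B$ and $B_2\subset\C\setminus B$ that carry all but $\eps$ of $\tau$. Choose a square grid with $\tau$-null lines, so fine that no square meets both sets. Shrink slightly the finitely many squares that meet $B_1\cup B_2$, so that their interiors lose at most $\eps$ of $\tau$.

The shrunken squares are disjoint and have connected complement. By Runge's theorem there are polynomials $p_j$ that converge uniformly to $1$ on the squares coming from $B_1$ and to $0$ on the others. Their derivatives converge in the interiors. So $p_j(x)\to e_B(x)$ outside a set of $m$-measure at most $2\eps$, which proves the first claim.

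The semisimple part of $x$ is a pointwise limit of sums $\sum_Bz_Be_B(x)$, with $z_B\in B$, over finer and finer partitions of $\C$. This proves the second. $\square$

\medskip
Next we build a test for the vanishing of an operator on a simple module. For $u\in\A_\w$ put
\begin{equation}\label{test}
\Pi(u)=\prod_{t}e_{\{0\}}\Big(\sum_{w,w'\in W}t_{ww'}\,w\,u\,w'\Big),
\end{equation}
where $t$ runs in a fixed order through $\{0,\dots,A\}^{W\times W}$. On a simple module $V$, {\it $\Pi(u)$ acts as $1$ if $u$ acts as $0$, and as $0$ otherwise.} The first case is clear. In the second, the $wuw'$ span ${\rm End}\,V$ by Burnside's theorem. The determinant of their combination is then a nonzero polynomial in $t$ of degree at most $A$, so it is nonzero at some point of the grid. The corresponding factor vanishes on $V$.

Consequently
\begin{equation}\label{rad}
\Pi(u)u\in J_\w\ \hbox{ for all }u,\qquad \Pi(u)=1\ \hbox{ for }u\in J_\w .
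\end{equation}
By Lemma 2, $\Pi$ maps $\A(m)$ into itself.

\subsubsection*{The nilpotent ideal}
\noindent{\bf Proposition 3.} {\it There are finitely many maps $r_i:\Omega\to\R^A$, and compact sets $K_n$ increasing to $\Omega$, with the following properties. The $r_i(\w)$ span $\n_\w$ for every $\w$, and the $r_i$ are continuous on each $K_n$. For all $i,n,\eps$ there is a finite random balanced Lie polynomial $Y$ with}
\begin{equation}
\Av\min(1,|Y(\w)-r_i(\w)|)<\eps\qquad\hbox{\it for all }\w\in K_n .
\end{equation}

\noindent{\it Proof.} Let $\Xi$ be the finite set of linear combinations of $W$ with coefficients in $\{0,\dots,A^2\}$. Take $x\in\Xi$ and $w\in W$, and write $e_\alpha$ for the idempotent of an eigenvalue $\alpha$ of $x$. Let $v_{\alpha\beta}=e_\alpha we_\beta$ for $\alpha\ne\beta$, and let $v_{\alpha\alpha}$ be the nilpotent part of $e_\alpha we_\alpha$. Define
\begin{equation}\label{uxw}
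u_{x,w}=\sum_{\alpha,\beta}e_\alpha\,\Pi(v_{\alpha\beta})\,v_{\alpha\beta}.
\end{equation}
By (\ref{rad}), the $(\alpha,\beta)$ term lies in $e_\alpha J_\w e_\beta$, and it equals $v_{\alpha\beta}$ whenever $v_{\alpha\beta}\in J_\w$.

We claim that the ideal $I$ generated by the $u_{x,w}$ is $J_\w$. Some $x\in\Xi$ has simple spectrum on the direct sum of the distinct simple modules, since the discriminant is a nonzero polynomial of degree at most $A^2$ in the coefficients. For this $x$, each $e_\alpha$ has rank one on one simple module $V_\alpha$ and vanishes on the others. There are three cases.
\begin{itemize}
\item If $V_\alpha\ne V_\beta$, then $v_{\alpha\beta}\in J_\w$ for all $w$. So $e_\alpha\A_\w e_\beta\subset I$.
\item The algebra $e_\alpha\A_\w e_\alpha$ equals $\C e_\alpha\oplus e_\alpha J_\w e_\alpha$, and $v_{\alpha\alpha}$ is the second component of $e_\alpha we_\alpha$. So $e_\alpha J_\w e_\alpha\subset I$.
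\item If $V_\alpha=V_\beta$, choose $a\in e_\beta\A_\w e_\alpha$ and $b\in e_\alpha\A_\w e_\beta$ with $ab\equiv e_\beta$ modulo $J_\w$. Then $ab$ is invertible in $e_\beta\A_\w e_\beta$, so we may arrange $ab=e_\beta$. Hence $e_\alpha J_\w e_\beta\subset(e_\alpha J_\w e_\alpha)b\subset I$.
\end{itemize}
This proves the claim.

Now $J_\w\g^\C_\w$ is the smallest submodule whose quotient is a semisimple module. That is the smallest ideal with reductive quotient, namely $\n_\w^\C$. We may therefore take for the $r_i$ the real and imaginary parts of the vectors $w'u_{x,w}X_a$, with $w,w'\in W$ and $x\in\Xi$.

These maps are semialgebraic, by the Tarski--Seidenberg theorem. So they are continuous on each member of a finite partition of $\Omega$ into locally closed sets \cite{bcr}. Exhausting each member by compact sets gives the $K_n$.

It remains to approximate. In (\ref{uxw}), replace the $e_\alpha$ by $e_B(x)$, with $B$ running through a finite Borel partition of $\C$. By Lemma 2 the resulting field lies in $\A(m)$. Along a sequence of partitions that eventually separate any two points, it is eventually equal to $u_{x,w}$ at each $\w$. So $u_{x,w}\in\A(m)$, and $r_i$ is a limit in $m$-measure of real Lie polynomials, for every $m$.

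Add to $m$ an atom at the Abelian algebra $\R^A$, where $r_i=0$. The linear terms of the approximants then tend to zero and may be deleted. Finally apply Lemma 1 on $K_n$ to the functions $\w\mapsto\Av\min(1,|Y(\w)-r_i(\w)|)$. $\square$

\subsubsection*{The semisimple quotient}
There are finitely many simply connected semisimple groups $S$ of dimension at most $A$. The center $Z(S)$ of a simple one is finitely generated of rank at most one. Let $\|z\|$ be the absolute value of $z$ modulo torsion, and for a product add over the simple factors.

Fix a reference left-invariant metric on each $S$. Choose a nondecreasing function $\vartheta(r)\ge r$ such that central elements within reference distance $r$ of the identity have $\|z\|\le\vartheta(r)$. This function depends only on $A$. For any marking there is then a constant $C$ with
\begin{equation}\label{theta}
\|z\|\le\vartheta(C|z|).
\end{equation}
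Put $\ell_n=n\,\vartheta(n^2)$.

For a simple $S$ with marking $X$, let $\nu_{n,X}$ be the law of the product $sz$ obtained as follows.
\begin{itemize}
\item Choose a point uniformly, for Haar measure, in the ball of radius $n$ in $S/Z(S)$.
\item Choose $s$ uniformly among its finitely many preimages with $|s|<n$.
\item Independently, choose $z\in Z(S)$ with weight $e^{-\|z\|/\ell_n}$.
\end{itemize}
For semisimple $S$ take the product of these laws over the marked simple factors. The law is natural under isomorphisms. It is weakly continuous in $X$, because the metric varies continuously with $X$ and metric spheres are null sets.

Let ${\cal D}$ denote the distance between two laws given by the infimum of $\Av\min(1,d)$ over all couplings.

\medskip\noindent{\bf Proposition 4.} {\it Let $K'$ be a compact set of spanning tuples in the Lie algebras of the groups $S$. Fix a word $e$, an integer $n$ and $\eps>0$. There is a finite random balanced word $h$ such that, for every $X\in K'$, the law of the value of $e\,h\,e$ is within ${\cal D}$-distance $\eps$ of $\nu_{n,X}$.}

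\medskip\noindent{\it Proof.} The distance in question is continuous in $X$ and convex in the law of $h$. By Lemma 1 it suffices to make its average small for a given probability measure on $K'$. The marked simple factors of any $X$ are distinct points of the set $\Omega_s\subset\Omega$ of simple algebras, since their kernels in $\R^A$ differ. Let $m$ be the measure on $\Omega_s$ that counts these factors on average.

We first show that multiplication by $1_B$ belongs to $\A(m)$ for every Borel set $B\subset\Omega_s$. The sets with this property form a $\sigma$-algebra. For $\w\in\Omega_s$, the module $\g_\w^\C$ is simple or is a sum of two conjugate simple modules. So, for a polynomial $x$ with rational coefficients, $1-\Pi(e_{\{|z|<1/2\}}(x))$ is the indicator of the set where $x$ has an eigenvalue of modulus below $1/2$.

These countably many sets separate the points of $\Omega_s$. Indeed, distinct points have nonisomorphic real adjoint modules, because $\ad$ is faithful. By Jacobson's density theorem some real polynomial is $0$ on one and $1$ on the other, and we may approximate it by a rational one. A countable separating family of Borel sets generates the Borel $\sigma$-algebra \cite{kec}, so the assertion follows.

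Thus $\A(m)$ contains all Borel scalars. On $\Omega_s$ each $X_a$ is a combination of the $[X_b,X_c]$ with Borel coefficients. Hence
\begin{equation}\label{cut}
1_BX_a\ \hbox{ is a limit in $m$-measure of balanced Lie polynomials.}
\end{equation}

For a single marked simple group, every element is the value of a word. So there is a finite random word $y$ for which the law of $e\,y\,e$ is as close as we please to $\nu_{n,X}$. By continuity the same $y$ serves for nearby markings, and countably many choices serve for all markings.

We can therefore cover nearly all of $m$ by disjoint Borel sets $B_1,\dots,B_N$, with independent finite random words $y_j$ that serve on $B_j$. Refine the sets until, for most $X$, distinct factors lie in distinct $B_j$. In $y_j$ replace each letter $(a,t)$ by $\exp(t1_{B_j}X_a)$, and multiply the results over $j$. On a factor lying in $B_j$ this product equals $y_j$, and distinct factors receive independent values.

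By (\ref{cut}) and (P), each of the finitely many possible products is a limit in measure of balanced words. This gives $h$, since on $K'$ the metric of $S$ is uniformly comparable to the sum of the metrics of its factors. $\square$

\section{Flat Sequences}

Call a sequence of random elements $g_n\in G$ {\it flat with constants} $Z_n$ if, for each continuous $\varphi$ of compact support, the numbers
\begin{equation}\label{flat}
I_n(\varphi,x)=Z_n^{-1}\Delta(x)^{-1/2}\Av\varphi(x^{-1}g_n)
\end{equation}
have two properties. They are bounded uniformly in $x\in G$ and in large $n$. And $I_n(\varphi,x_n)\to\int\varphi\,d_0g$ whenever $|x_n|=O(\sqrt n)$.

\medskip\noindent{\bf Lemma 5.} {\it {\rm(i)} Let $g_n$ be flat with constants $Z_n$. Suppose that $\Av\min(1,d(g_n,g_n'))\le\eps_n$, that $\Delta(g_n),\Delta(g_n')\ge\Lambda_n^{-1}$, and that $\eps_n\Lambda_n^{1/2}/Z_n\to0$. Then $g_n'$ is flat with the same constants.

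{\rm(ii)} Let $M$ be a closed normal subgroup with $\Delta|_M=1$ and $G/M$ unimodular. Suppose that the images of $u_n\in G$ are flat in $G/M$ with constants $Z_n$. Let $v_n\in M$ have, conditionally on data that determine $u_n$, a Haar density at most $\kappa_n\Delta(u_n)^{1/2}$. Suppose that for each $C$ the ratio of the density to this bound tends to $1$, uniformly in the data and in those $v$ with $|u_nv|\le C\sqrt n$. Then $u_nv_n$ is flat with constants $\kappa_nZ_n$.

{\rm(iii)} If $g_n$ is flat with constants $Z_n$, and $x_n$ is independent of $g_n$ with $|x_n|\le\sqrt n$, then $x_ng_n$ is flat with constants $Z_n\Av\Delta(x_n)^{-1/2}$.}

\medskip\noindent{\it Proof.} (i) It suffices to treat Lipschitz $\varphi$. The two expectations then differ by $O(\eps_n)$, and both vanish unless $\Delta(x)\ge c\Lambda_n^{-1}$.

(ii) Take $\varphi\ge0$, and define $\varphi^\flat(gM)=\Delta(g)^{1/2}\int_M\varphi(gv)\,dv$. With compatible Haar measures, Weil's formula gives $\int_{G/M}\varphi^\flat=\int\varphi\,d_0g$. The density bound gives
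\begin{equation}
\Av\varphi(x^{-1}u_nv_n)\le\kappa_n\Delta(x)^{1/2}\Av\varphi^\flat(x^{-1}u_nM).
\end{equation}
If $|x|=O(\sqrt n)$, only those $v$ with $|u_nv|=O(\sqrt n)$ contribute, so the inequality is an asymptotic equality.

(iii) The new value of (\ref{flat}) at $x$ is an average of $I_n(\varphi,x_n^{-1}x)$ with weight proportional to $\Delta(x_n)^{-1/2}$. $\square$

\medskip
We shall apply (ii) to {\it Laplace} weights, such as $e^{-\sum|t_a|/L}$ and $e^{-\|z\|/\ell}$. Two of their properties pass to images under linear surjections and under quotients by discrete subgroups.

First, a shift by $t'$ or $z'$ changes the density by at most a factor $e^{\sum|t'_a|/L}$ or $e^{\|z'\|/\ell}$. Second, the density is largest at the origin. This follows from the Cauchy--Schwarz inequality, because a Laplace variable is the difference of two independent, identically distributed exponential or geometric variables, taken uniform on any torsion.

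\section{Application to First-Class Constraints}

\subsubsection*{Construction of the measures}
Let $K_n'$ be compact sets increasing to the set of all spanning tuples in the Lie algebras of the groups $S$. Put $\eps_n=e^{-n^2}\ell_n^{-A}$. At stage $n$ we make the following choices, in order. None refers to a particular system.

\begin{enumerate}
\item Let $t\in\R^A$ have density proportional to $e^{-\sum|t_a|/n}$. Couple it to a finite variable $\tilde t$ with $\Av\min(1,|t-\tilde t|)<\eps_n$. Let $e$ be the word $\prod_a(a,\tilde t_a/2)$.

\item For each value of $\tilde t$, choose $h$ by Proposition 4, with $K_n'$ and $\eps_n$. Put $u_n=e\,h\,e$, and let $R_n\ge n$ bound the lengths of all these words.

\item Put $L_n=n\exp[n\vartheta(nR_n)]$. Independently, let $\theta$ have density proportional to $e^{-\sum|\theta_i|/L_n}$. In any $G$ with algebra $\g_\w$ define the ideal element
\begin{equation}\label{ideal}
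g_n=e\,h\,\exp(y_n)\,e,\qquad y_n=\sum_i\theta_ir_i(\w)\in\n .
\end{equation}

\item Put $\eps_n'=\eps_nL_n^{-A}e^{-nR_n}$. Approximate $\theta$ by a finite variable, and use Proposition 3, (P) and (\ref{met}). This gives a finite random balanced word $k$, coupled to $\theta$, with
\begin{equation}\label{approx}
\Av\min\big(1,d(e\,h\,k\,e,\;g_n)\big)\le\eps_n'
\end{equation}
for all $\w\in K_n$ and all $G$ with algebra $\g_\w$.

\item Let $x_n$ consist of $\lfloor\sqrt n\rfloor$ independent letters $(a,\xi)$, with $a$ uniform and $\xi$ uniform in $[-1,1]$. Let $b_n=b^{(1)}\cdots b^{(n)}$, where $b^{(j)}=\prod_a(a,\xi^j_a)$ and $\xi^j$ is uniform in $[-2^{-j},2^{-j}]^A$. These variables are independent of one another and of the earlier ones.

\item Lay out $b_n$ in $[0,\tau_n/2]$ and $x_n\,e\,h\,k\,e$ in $[\tau_n/2,\tau_n]$. Set $\l=0$ afterwards.
\end{enumerate}

By (\ref{end}), $g_\l=g_n'b_n'$, where the independent factors $b_n'$ and $g_n'$ come from the two half-intervals. We choose $\tau_n\le T/n^2$ so small that $g_n'$ is within $\eps_n'$ of the value of $x_n\,e\,h\,k\,e$ whenever $\w\in K_n$ and the generator of $\sigma_s$ has norm at most $n$. This is possible because the words have bounded length.

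The law of $\l$ is the measure $C_n$.

\medskip
Now fix a closed system. The constants $c,C$ below may depend on it, but not on $n$, and $n$ is large. Let $N$ be the connected subgroup with Lie algebra $\n$. In the next two steps we assume that $N$ is closed and simply connected.

\subsubsection*{The reductive quotient}
The universal cover of $G/N$ is $Q=S\times\mathfrak a$, where $S$ has Lie algebra $\g/\mathfrak r$ and $\mathfrak a=\g/[\g,\g]$. We have $G/N=Q/\Gamma$ for a discrete subgroup $\Gamma$ of ${\cal Z}=Z(S)\times\mathfrak a$.

Since $h$ is balanced, the $\mathfrak a$-component of $u_n$ is the image of $\tilde t$. By choices 1 and 2, the value of $u_n$ in $Q$ is therefore within ${\cal D}$-distance $C\eps_n$ of $s\zeta$. Here $\zeta=(z,\bar t\,)\in{\cal Z}$ is independent of $s$, the variables $s,z$ are those defining $\nu_{n,X}$, and $\bar t$ is the image of $t$.

Apply Lemma 5(ii) to $G/N$ with $M={\cal Z}/\Gamma$. The quotient is $S/Z(S)$, where $s$ is uniform on a product of balls of radius $n$. That sequence is flat, and its constants are the inverse volumes, which are at least $ce^{-Cn}$.

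The density $F_n$ of $\zeta$ on $M$ is largest at the origin, and $F_n(0)\ge c(n\ell_n)^{-A}$. If $|s\zeta|\le C\sqrt n$ in $G/N$, then $\zeta$ has a representative $(z',t')\in{\cal Z}$ with $|t'|\le C\sqrt n$ and $|z'|\le Cn$. By (\ref{theta}), $\|z'\|\le\ell_n/n$. Thus
\begin{equation}
F_n(\zeta)\ge F_n(0)\exp(-1/n-C/\sqrt n\,).
\end{equation}
So $s\zeta$ is flat in $G/N$, with constants
\begin{equation}\label{zred}
Z_n^{\rm red}\ge ce^{-Cn}\ell_n^{-A}.
\end{equation}
Since $\eps_n/Z_n^{\rm red}\to0$, Lemma 5(i) shows that the image of $u_n$ is flat with the same constants.

\subsubsection*{The nilpotent layer}
We need a crude distortion bound. For $y\in\n$ and $R\ge1$,
\begin{equation}\label{dist}
|\exp y|\le R\ \hbox{ in }G\quad\Longrightarrow\quad|y|\le\exp[C\vartheta(CR)].
\end{equation}
To prove it, lift a shortest path to the universal cover $\tilde G$. This gives $\gamma\in\pi_1(G)\subset\tilde G$ with $|\exp(y)\gamma|\le R$. As $N$ is simply connected, $\pi_1(G)$ maps isomorphically onto $\Gamma$. The image of $\gamma$ has length at most $R$ in $Q$, so its norm in ${\cal Z}$ is at most $C\vartheta(CR)$.

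The group ${\cal Z}$ is a product of a lattice, a finite group and a vector space. Its discrete subgroup $\Gamma$ is therefore finitely generated, with word length at most $C(1+{\rm norm})$. It follows that $\gamma$, and hence $\exp y$, has length at most $C\vartheta(CR)$ in $\tilde G$.

Take a faithful finite-dimensional representation $\pi$ of $\g$, by Ado's theorem, and integrate it to $\tilde G$. Then $\|\pi(\exp y)\|\le\exp[C\vartheta(CR)]$. Since $\pi(y)$ is nilpotent, it is a fixed polynomial in $\pi(\exp y)$, namely the terminating logarithmic series. This gives (\ref{dist}).

Now write (\ref{ideal}) as $g_n=u_nv_n$, with $v_n=\exp(\Ad e^{-1}\,y_n)$. Haar measure on $N$ is Lebesgue measure in exponential coordinates. The $r_i(\w)$ span $\n$, so $y_n$ has a density $L_n^{-\dim\n}\rho(y/L_n)$, with $\rho$ fixed, continuous and largest at $0$. Given $(\tilde t,h)$, the density of $v_n$ at $\exp y$ is
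\begin{equation}\label{dens}
\Delta(e)\,L_n^{-\dim\n}\,\rho\big(\Ad e\;y/L_n\big).
\end{equation}
Because $h$ is balanced, $\Delta(e)=\Delta(u_n)^{1/2}$. This is the reason for placing $e$ on both sides.

If $|u_n\exp y|\le C\sqrt n$, then $|\exp y|\le2R_n$. By (\ref{met}) and (\ref{dist}), $|\Ad e\;y|\le L_n/n$ for large $n$. So Lemma 5(ii) applies with $M=N$ and $\kappa_n=L_n^{-\dim\n}\rho(0)$. We conclude that $g_n$ is flat, with constants
\begin{equation}\label{zlow}
Z_n^0\ge ce^{-Cn}\ell_n^{-A}L_n^{-A}.
\end{equation}

\subsubsection*{General connected groups}
We now drop the assumption on $N$. Its closure $\bar N$ is connected, nilpotent and normal. The maximal compact subgroup $\Theta$ of $\bar N$ is a torus, which is central in $G$, and $\bar N/\Theta$ is simply connected \cite{lie}. Connected Lie subgroups of a simply connected nilpotent group are closed, so $N$ maps onto $\bar N/\Theta$.

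The preceding two steps therefore apply to $G/\Theta$. It has the same marked semisimple quotient, and the images of the $r_i(\w)$ span its ideal $\n$. So the image of $g_n$ is flat in $G/\Theta$, with constants obeying (\ref{zlow}).

Since $\Theta$ is compact and central, the boundedness of (\ref{flat}) lifts to $G$. For $|x_n|=O(\sqrt n)$, every vague limit point of the measures $I_n(\,\cdot\,,x_n)$ projects to the measure $d_0$ of $G/\Theta$. It remains to show that each limit point is $\Theta$-invariant.

Let $\n_0=\n\cap{\rm Lie}(\Theta)$. For $y'\in\n_0$, which is central, multiplication of $g_n$ by $\exp y'$ shifts $y_n$ by $y'$. This changes the law of $g_n$ by a factor between $e^{-C/L_n}$ and $e^{C/L_n}$. Each limit point is thus invariant under the closure $\Theta_0$ of $\exp\n_0$.

Finally, $\Theta_0=\Theta$. Indeed, the image of $\n$ in the Lie algebra of $\bar N/\Theta_0$ maps isomorphically onto that of the simply connected group $\bar N/\Theta$. So the image of $N$ in $\bar N/\Theta_0$ is the range of a continuous homomorphic section. It is therefore closed. Being also dense, it is the whole group, and $\Theta/\Theta_0$ is trivial.

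Hence $g_n$ is flat in every $G$.

\subsubsection*{The path integral}
The automorphisms $\sigma_s$ preserve ${\rm tr}\ad$, so they do not affect $\Delta$ of an endpoint. Since $k$ is balanced, $\Delta$ is at least $e^{-CR_n}$ on $g_n$, on $e\,h\,k\,e$, on $x_n\,e\,h\,k\,e$ and on $g_n'$. By (\ref{zlow}),
\begin{equation}
\eps_n'\,e^{CR_n+C\sqrt n}/Z_n^0\longrightarrow0\qquad\hbox{for every }C.
\end{equation}
Apply Lemma 5(i) with (\ref{approx}), then (iii), and then (i) with the choice of $\tau_n$. It follows that $g_n'$ is flat, with constants $Z_n^1=Z_n^0\Av\Delta(x_n)^{-1/2}$.

The factors $b_n'$ lie in a fixed compact set $B$. They converge in law to $b=b^{(1)}b^{(2)}\cdots$, since $\tau_n\to0$. They also have uniformly bounded densities. To see this, fix $j$ so large that $\xi\mapsto\prod_a\exp(\xi_aX_a)$ is a submersion near the cube $[-2^{-j},2^{-j}]^A$. The map defining the $j$th block of $b_n'$ converges to this one in $C^1$, so that block has a uniformly bounded density. The other blocks are independent of it and stay in a compact set, so they preserve this property.

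Let $f$ be bounded, continuous and integrable for $d_0g$. Put $f_n(g)=\Av f(gb_n')$. Then $f_n\to f_\infty=\Av f(\,\cdot\,b)$ locally uniformly, and $|f_n(g)|\le C\int_{gB}|f|\,d_Ly$.

Let $K\subset G$ be compact. By Fubini's theorem and the boundedness in (\ref{flat}), the contribution of $g_n'\notin KB^{-1}$ to $(Z_n^1)^{-1}\Av|f_n(g_n')|$ is at most
\begin{equation}
C\int_{G\setminus K}|f(y)|\,\frac{{\rm Prob}(g_n'\in yB^{-1})}{Z_n^1}\,d_Ly\le C\int_{G\setminus K}|f|\,d_0y .
\end{equation}
This is small for large $K$, uniformly in $n$. On compact sets we use the convergence in (\ref{flat}) at $x=1$. Therefore
\begin{equation}
\frac{\Av f(g_\l)}{Z_n^1}\longrightarrow\int f_\infty\,d_0g=\Av\Delta(b)^{1/2}\int f\,d_0g .
\end{equation}
Take $Z_n=Z_n^1\Av\Delta(b)^{1/2}$ and $f(g)=\<\chi|e^{-iT\H}U(g)|\psi\>$. This proves part (a). $\square$

\subsubsection*{Commentary}
For coherent states, (\ref{main}) reads, in the usual formal notation,
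\begin{equation}
\lim_{n\to\infty}Z_n^{-1}\int e^{i\int[p_j\dot q^j-H-\l^a\phi_a]\,dt}\,{\cal D}\mu(p,q)\,dC_n(\l)={\cal K}(p'',q'';p',q') .
\end{equation}
Replacing $\psi$ by $U(g)\psi$ multiplies the limit by exactly $\Delta(g)^{1/2}$. This is gauge invariance when $G$ is unimodular, and the modified Dirac condition of \cite{gm} otherwise. For compact $G$ with normalized Haar measure, the choice $f=1$ shows that $Z_n\to1$, and we recover Eq.~(66) of \cite{k1}.

No step of the construction uses the structure constants of the system. The histories act through its commutators, and these supply the Haar density.

\section{Application to General Constraints}

Let the $\Phi_a$ now be arbitrary self-adjoint operators. Only one multiplier is nonzero at a time, so ${\cal U}_\l$ is well defined for bounded $\H$. When $\H=0$ its average has the form
\begin{equation}
{\cal A}_n=D^{\lfloor\sqrt n\rfloor}V_n,\qquad D=\frac1A\sum_{a=1}^A\frac{\sin\Phi_a}{\Phi_a}.
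\end{equation}
The power of $D$ comes from $x_n$, and $V_n$ is a contraction with $V_n\E=\E V_n=\E$.

We have $-\frac12\le D\le1$, and $D\psi=\psi$ exactly when $\Phi_a\psi=0$ for all $a$. By the spectral theorem $D^j\to\E$ strongly, and so ${\cal A}_n^\dagger\to\E$ strongly. Restoring $\H$ gives $e^{-iT\H}{\cal A}_n$ with an error of norm at most $2\tau_n\|\H\|$. This proves part (b). $\square$

\medskip
If $\H$ does not preserve the range of $\E$, we may begin each of $n$ time slices, of length $\epsilon=T/n$, with an independent copy of the history. The average is then $(e^{-i\epsilon\H}{\cal A}_n)^n+O(n\tau_n)$. Uniformly for $\chi$ in compact subsets of the range of $\E$,
\begin{equation}
{\cal A}_n^\dagger e^{i\epsilon\H}\chi=e^{i\epsilon\E\H\E}\chi+o(\epsilon),
\end{equation}
while ${\cal A}_n^\dagger e^{i\epsilon\H}\chi\to0$ if $\E\chi=0$. The telescoping argument familiar from Chernoff's product formula shows that the average converges weakly to $\E e^{-iT\E\H\E}\E$. This is the propagator (101) of \cite{k1} for the joint kernel, obtained with probability measures that do not depend on the constraints.

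\section{Example of First-Class Constraints}

Take $2r$ degrees of freedom, $r\ge3$, and let a dot denote a scalar product of signature $(r,r)$. Put $\H=0$ and
\begin{equation}
\Phi_1=\tfrac12P\cdot P,\qquad\Phi_2=\tfrac12Q\cdot Q,\qquad\Phi_3=\tfrac12(Q^jP_j+P_jQ^j).
\end{equation}
These generate a representation of ${\rm SL}(2,\R)$. Up to a partial Fourier transform it is the model whose group averaging was studied by Louko and Molgado \cite{lm}.

Write $g=ka_sk'$, where $k,k'$ are generated by $\Phi_1+\Phi_2$ and $a_s$ is the dilation by $e^s$, $s\ge0$. Haar measure is $\sinh2s\,ds\,dk\,dk'$. The rotations take canonical coherent states to coherent states, up to a phase, and they fix the vacuum. A Gaussian integral then gives
\begin{equation}\label{ex}
|\<p'',q''|U(g)|p',q'\>|\le\<0|U(g)|0\>=(\cosh s)^{-r}.
\end{equation}
Since $\int_0^\infty(\cosh s)^{-r}\sinh2s\,ds=2/(r-2)$, part (a) applies to every pair of coherent states. With $dk$ and $dk'$ normalized, the limiting kernel equals $2/(r-2)$ at the origin.

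In contrast, $\E(\sum\Phi_a^2\le\delta^2)=0$ for all small $\delta$, by a standard argument. By (\ref{ex}), a dense set of vectors has square-integrable matrix elements. So $U$ is weakly contained in the regular representation \cite{chh}. If the projection were nonzero for all $\delta>0$, then $U$ would have almost invariant vectors, and so would the regular representation. By Hulanicki's theorem \cite{hul}, ${\rm SL}(2,\R)$ would be amenable, which it is not.

Thus no rescaled $\delta\to0$ limit of the projection in \cite{k1,k2} gives the physical kernel of this model, whereas the measures $C_n$ do.

\section{Conclusions}

Klauder's proposal was that an average over the Lagrange multipliers should impose the quantum constraints. Equation (\ref{main}) shows that, for closed first-class systems, this average can be positive, independent of the constraints, and exact in the limit, all at once. It covers every connected Lie gauge group and reducible sets of constraints, and it asks of the states only that their group average converge absolutely.

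The result has limitations. The measures are obtained in part from the Hahn--Banach theorem, and their histories are very long, so we offer neither a practical algorithm nor a rate of convergence. The theorem does not assert that the group-averaged form is positive, and in general it need not be \cite{lm,my}. For constraints that do not close into a finite-dimensional algebra we obtain only the joint kernel, which is zero for a canonical second-class pair. The extension of part (a) to structure functions and to field theories remains open.

\end{document}
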